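\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\md}{mod}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tA}{\widetilde{\mathbb{A}}}
\newcommand{\tD}{\widetilde{\mathbb{D}}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\eu}[2]{\langle #1,#2\rangle}

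\title[Linearity of longest maximal green sequences]{Linearity of longest maximal green sequences for Euclidean quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Igusa asked whether a longest maximal green sequence of an algebra can be obtained from a central charge. The answer is positive for Dynkin quivers, by Chang, Qiu and Zhang's solution of a conjecture of Reineke, and for quivers of type $\tA$, by a theorem of Apruzzese and Igusa. We settle the question for all remaining Euclidean quivers: the answer is positive for every orientation of $\tD_n$, and negative for every orientation of $\tE_6$, $\tE_7$ and $\tE_8$. To prove this, we show that every longest sequence contains a certain finite set of vector bundles on a weighted projective line, and we study total stability on this set and its behaviour under restriction. As an application of the method, we construct a representation-directed algebra with eleven simple modules for which no central charge makes all indecomposable modules stable. Thus the answer is also negative in finite representation type.
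\end{abstract}

\maketitle

\section{Introduction}

Maximal green sequences were introduced by Keller \cite{Keller} as sequences of quiver mutations which yield quantum dilogarithm identities. They can also be described as non-refinable sequences of bricks without backward morphisms, or as finite Harder--Narasimhan stratifications of a module category \cite{Igusa1,KD}. A generic central charge with finitely many stable modules produces such a sequence, by listing these modules in order of slope. The sequences obtained in this way are called linear.

Reineke \cite[Conjecture 7.1]{Reineke} conjectured that all indecomposable representations of a Dynkin quiver can be made stable at once. This fails if the denominator of the slope has to be the total dimension \cite{Marczinzik}, and it holds for general central charges by a theorem of Chang, Qiu and Zhang \cite{CQZ}. In other words, every Dynkin quiver has a linear maximal green sequence of maximal length. Igusa \cite{Igusa1,Igusa2} asked whether the same is true for other algebras. The next case is that of Euclidean quivers, which have finitely many maximal green sequences \cite{BDP}. In type $\tA$, Apruzzese and Igusa \cite{AI} determined the longest sequences and proved that one of them is linear. In types $\tD_n$, $\tE_6$, $\tE_7$ and $\tE_8$, Kase and Nakashima \cite{KN} showed that the maximal length is $2n^2-2n-2$, $78$, $159$ and $390$, respectively. To our knowledge, linearity has remained open in these types.

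One step of our argument, the restriction of total stability, follows the work of Bravo Rios, Schiffler and Serna \cite{BSS} on posets of type $\mathbb{D}$. They realize a category of socle-projective modules as a full subcategory of a hereditary category, cut out by numerical conditions. Its morphism spaces are then computed by the Euler form, and total stability passes from the larger category to the smaller one \cite[Sections 4.2 and 5.2]{BSS}. We work with vector bundles on a weighted projective line, and we use the last step in the contrapositive: an obstruction to total stability on a small full subcategory is an obstruction for every category containing it.

In this paper we attach to a line bundle a finite set of vector bundles, its window, defined by two inequalities for the Euler form (Definition \ref{def:window}). Our first result (Theorem \ref{thm:length}) says that the non-regular terms of a longest maximal green sequence are the bundles of a window together with two line bundles. It extends the description in \cite{AI} of the non-regular terms to all Euclidean types, and it recovers the lengths found in \cite{AI,KN} from a single formula.

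Our main result (Theorem \ref{main}) states that a Euclidean quiver has a linear maximal green sequence of maximal length if and only if it is of type $\tA$ or $\tD$. In type $\tD$ we write down a central charge for each orientation (Proposition \ref{prop:D}). In type $\tE$ we show that a central charge with finitely many stable modules has strictly fewer of them than the maximal length, even if equal slopes are allowed (Proposition \ref{prop:E}). The obstruction is found in type $\tE_6$, and it reaches $\tE_7$ and $\tE_8$ by restriction.

The same kind of obstruction occurs in finite representation type. We prove an inequality satisfied by every total central charge of a certain quiver of type $\mathbb{E}_8$ (Proposition \ref{prop:E8}). By restricting to two copies of this quiver, we deduce that the theorem of Chang, Qiu and Zhang does not extend to representation-directed algebras (Theorem \ref{thm:directed}).

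Section \ref{sec:prelim} collects what we need on maximal green sequences and weighted projective lines. Section \ref{sec:longest} describes the longest sequences, and Section \ref{sec:linearity} contains the proof of the main result. The applications to total stability are in Section \ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}

We work over an algebraically closed field $\Bbbk$. Algebras and modules are finite-dimensional, and objects are counted up to isomorphism. When a linear or bilinear form on a Grothendieck group is evaluated on the class $[X]$, we simply write $X$.

\subsection{Maximal green sequences and central charges}

A \textit{brick} is a module with endomorphism ring $\Bbbk$. A finite sequence of bricks $M_1,\dots,M_\ell$ is \textit{orthogonal} if $\Hom(M_j,M_i)=0$ for all $i<j$. It is a \textit{maximal green sequence} if no brick can be inserted, at any place, so that the sequence remains orthogonal. For path algebras this agrees with the definition by mutations, up to the convention for the direction of the sequence \cite{Igusa1}.

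\begin{proposition}[\cite{Igusa1}, {\cite[Appendix]{KD}}]\label{prop:HN}
Let $M_1,\dots,M_\ell$ be a maximal green sequence. Every module $X$ has a filtration $0=X_0\subset\dots\subset X_s=X$ with $X_k/X_{k-1}\cong M_{i_k}$ and $i_1\ge\dots\ge i_s$.
\end{proposition}

A \textit{central charge} is a map $Z=\kappa+\sqrt{-1}\,\theta$, where $\kappa$ and $\theta$ are real linear forms on the Grothendieck group and $\kappa(M)>0$ for every module $M\ne0$. Its \textit{slope} is $\mu=\theta/\kappa$. A module $M\neq0$ is \textit{stable} if $\mu(U)<\mu(M)$ for all submodules $0\ne U\subsetneq M$, and $Z$ is \textit{total} if all indecomposable modules are stable. Stable modules are bricks, and for non-isomorphic stable modules $M$ and $N$ we have
\begin{equation}\label{eq:schur}
\Hom(M,N)\ne0\ \Longrightarrow\ \mu(M)<\mu(N).
\end{equation}
A maximal green sequence is \textit{linear} if, for some central charge, its terms are exactly the stable modules and their slopes are strictly increasing.

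\begin{lemma}\label{lem:increasing}
A maximal green sequence $M_1,\dots,M_\ell$ is linear as soon as $\mu(M_1)<\dots<\mu(M_\ell)$ for some central charge.
\end{lemma}

\begin{proof}
Let $0\ne U\subsetneq M_k$, and filter $U$ as in Proposition \ref{prop:HN}. Since $M_{i_1}$ is a proper submodule of $M_k$, we have $i_1<k$. Hence all factors of $U$ have slope less than $\mu(M_k)$, and $M_k$ is stable. Conversely, if the filtration of a stable module $X$ had $s\ge2$ factors, then $\mu(M_{i_1})<\mu(X)<\mu(M_{i_s})$, contrary to $i_1\ge i_s$.
\end{proof}

\subsection{Weighted projective lines}\label{subsec:wpl}

The following facts are standard; see \cite{GL1,LR,Ringel}. Let $\XX$ be the weighted projective line with weights $p_1,p_2,p_3\ge1$, where $\sum 1/p_i>1$. The category $\coh\XX$ is hereditary, with Euler form $\eu{X}{Y}=\dim\Hom(X,Y)-\dim\Ext^1(X,Y)$. The line bundles are the $\OO(x)$, where $x$ runs through the abelian group generated by $x_1,x_2,x_3,c$ with the relations $p_ix_i=c$. Each $x$ has a unique \textit{normal form} $x=\sum l_i(x)x_i+l(x)c$ with $0\le l_i(x)<p_i$, and
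\begin{equation}\label{eq:euler}
\eu{\OO(x)}{\OO(y)}=1+l(y)-l(x)-\#\{i: l_i(y)<l_i(x)\}.
\end{equation}
The Auslander--Reiten translation $\tau$ is the twist by $\omega=c-x_1-x_2-x_3$. Every vector bundle is filtered by line bundles, and a nonzero morphism from a line bundle to a vector bundle is injective.

\smallskip\noindent(X1) The indecomposable sheaves of finite length form pairwise orthogonal tubes, one for each point. The simple sheaves $S_\lambda$ at the ordinary points all have the same class $\delta$, and $\eu{X}{\delta}=\rk X=-\eu{\delta}{X}$. A brick of finite length either has class $\delta$ or is one of the exceptional sheaves
\[
S_i(a,b)=\OO(bx_i)/\OO(ax_i),\qquad a<b<a+p_i.
\]
We have $S_i(a,b)\cong S_i(a+p_i,b+p_i)$, and $\Hom(S_i(a,b),S_i(a',b'))\ne0$ if and only if $a\le a'+kp_i<b\le b'+kp_i$ for some integer $k$. If $E$ is a vector bundle and $S$ has finite length, then $\Hom(S,E)=0=\Ext^1(E,S)$.

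\smallskip\noindent(X2) The classes $\del�ta$, $[\OO]$ and $[S_i(j-1,j)]$ for $0<j<p_i$ form a basis of $K_0(\XX)$, and
\begin{equation}\label{eq:class}
[\OO(x)]=[\OO]+\sum_i\sum_{j=1}^{l_i(x)}[S_i(j-1,j)]+l(x)\delta .
\end{equation}
With the form $(X,Y)=\eu XY+\eu YX$, the quotient $K_0(\XX)/\mathbb{Z}\delta$ is the root lattice of a Dynkin diagram $\Delta$, and the images of the basis elements other than $\delta$ are the simple roots. The diagram is a star with centre $\alpha_0=[\OO]$ and arms with $p_i-1$ further vertices, so it has $n=1+\sum(p_i-1)$ vertices. The rank is the coefficient of $\alpha_0$. We write $\Phi^+$ for the set of positive roots.

\smallskip\noindent(X3) Taking classes is a bijection from the indecomposable vector bundles to the elements $w\in K_0(\XX)$ with $\eu ww=1$ and $\rk w>0$. These bundles are exceptional, and they form one Auslander--Reiten component, of shape $\mathbb{Z}\widetilde\Delta$, without oriented cycles. If $\Hom(E,E')\ne0$, there is a path from $E$ to $E'$ in this component. In particular, $\Hom(E,E')$ and $\Ext^1(E,E')$ are not both nonzero, so
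\begin{equation}\label{eq:hom}
\dim\Hom(E,E')=\max(\eu E{E'},0),\qquad \dim\Ext^1(E,E')=\max(-\eu E{E'},0).
\end{equation}

\smallskip\noindent(X4) Every section of this component is a tilting bundle whose endomorphism ring is the path algebra of a Euclidean quiver $Q$, and all Euclidean quivers (which are acyclic by convention) arise in this way. The weights are $(1,p,q)$ in type $\tA$, $(2,2,n-2)$ in type $\tD_n$, and $(2,3,n-3)$ in type $\tE_n$. Let $\V^+$ consist of the section and its successors, and let $\V^-$ consist of the other indecomposable bundles. Under the equivalence $D^b(\coh\XX)\simeq D^b(\md\Bbbk Q)$, the indecomposable preprojective modules are the bundles in $\V^+$, the regular modules are the sheaves of finite length, and the indecomposable preinjective modules are the $E[1]$ with $E\in\V^-$. There are no nonzero morphisms from one of these three classes to an earlier one. The proper submodules of $S_\lambda$ are preprojective, and its proper quotient modules are preinjective.

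\smallskip
In Sections \ref{sec:longest} and \ref{sec:linearity}, $Q$ is a Euclidean quiver realized in this way. Twisting the section by a line bundle does not change $Q$. By the \textit{module of} an indecomposable bundle $E$ we mean $E$ if $E\in\V^+$, and $E[1]$ if $E\in\V^-$.

\section{Maximal green sequences of maximal length}\label{sec:longest}

We first introduce the bundles that occur in a longest sequence, and then we bound the length of an arbitrary sequence.

\subsection{Windows}

\begin{definition}\label{def:window}
The \textit{window} $\W(L)$ of a line bundle $L$ is the set of indecomposable vector bundles $E$ with $\Hom(E,L)=0=\Hom(L(c),E)$. We write $\W=\W(\OO)$.
\end{definition}

All windows are twists of $\W$. By \eqref{eq:hom}, an indecomposable bundle $E$ belongs to $\W$ if and only if
\begin{equation}\label{eq:window}
\eu E\OO\le0\qquad\text{and}\qquad\eu\OO E\le\rk E .
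\end{equation}
Put
\[
\ell(Q)=\sum_{\alpha\in\Phi^+}(1+\rk\alpha),\qquad r(Q)=\sum_{i=1}^3\Bigl(\binom{p_i}2+p_i-1\Bigr).
\]

\begin{lemma}\label{lem:count}
We have $|\W|+2+r(Q)=\ell(Q)$.
\end{lemma}

\begin{proof}
Condition \eqref{eq:window} can be written as $(E,\OO)\le\eu\OO E\le\rk E$. Adding $\delta$ to $[E]$ increases the middle term by one and fixes the outer terms. Hence a root $\alpha$ of positive rank has exactly $1+\rk\alpha-(\alpha,\alpha_0)\geq0$ lifts to $\W$.

The sum of $(\alpha,\alpha_0)$ over $\Phi^+$ is $2$. There are $\sum\binom{p_i}2$ positive roots of rank zero, of which $n-1$ have $(\alpha,\alpha_0)=-1$, while the others are orthogonal to $\alpha_0$. So the sum of $(\alpha,\alpha_0)$ over the roots of positive rank is $n+1$, and $|\W|=\ell(Q)-\sum\binom{p_i}2-(n+1)$.
\end{proof}

\begin{example}
In types $\mathbb{D}_n$, $\mathbb{E}_6$, $\mathbb{E}_7$ and $\mathbb{E}_8$, the coefficient of the branch root in the sum of the positive roots is $(n+1)(n-2)$, $42$, $96$ and $270$. Adding the number of positive roots gives $\ell(Q)=2n^2-2n-2$, $78$, $159$ and $390$. These are the numbers of \cite{KN}.
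\end{example}

\begin{lemma}\label{lem:line}
Let $P$ and $F$ be indecomposable bundles with $\Ext^1(P,F)=0$. Then there is a line bundle $L$ with $\Hom(L,F)\ne0$ and $\Hom(P,L(c))\ne0$.
\end{lemma}

\begin{proof}
The linear form
\[
f(X)=\frac{\eu XF}{\rk F}+\frac{\eu PX}{\rk P}
\]
satisfies $f(\delta)=0$. Moreover $f(F)>0$, because $\eu FF=1$ and $\eu PF\ge0$. Since $F$ is filtered by line bundles, there is a line bundle $M$ with $f(M)>0$. Let $k$ be the largest integer for which $\eu{M(kc)}F=\eu MF-k\rk F$ is positive, and put $L=M(kc)$. Then $\eu LF>0$. From $\eu{L(c)}F\le0$ and $f(L(c))=f(M)>0$ we get $\eu P{L(c)}>0$.
\end{proof}

\subsection{Crossed sequences}

\begin{definition}
An orthogonal sequence of $\Bbbk Q$-modules is \textit{crossed} if some preinjective term precedes some preprojective term.
\end{definition}

\begin{lemma}\label{lem:crossed}
\textup{(1)} Every maximal green sequence is crossed.

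\textup{(2)} If a central charge has finitely many stable modules, they can be listed with weakly increasing slopes so as to form a crossed sequence.
\end{lemma}

\begin{proof}
(1) Otherwise there is a place after all preprojective terms and before all preinjective terms. For an ordinary point $\lambda$ whose tube contains no term, $S_\lambda$ can be inserted at this place.

(2) Some $S_\lambda$ is not stable. Among its nonzero proper submodules of maximal slope, choose $P$ of minimal dimension. Then $P$ is stable and preprojective, and $\mu(P)\ge\mu(S_\lambda)$. Dually, there is a stable preinjective quotient $I$ with $\mu(I)\le\mu(S_\lambda)$. List the stable modules by slope, with $I$ before $P$. The resulting sequence is orthogonal by \eqref{eq:schur}.
\end{proof}

\begin{lemma}\label{lem:regular}
A crossed sequence has at most $r(Q)$ regular terms, and all its terms are exceptional.
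\end{lemma}

\begin{proof}
Let the preinjective term $I$ precede the preprojective term $P$. Since $\eu P\delta>0$ and $\eu\delta I>0$, a term of class $\delta$ would come after $P$ and before $I$. So every regular term is of the form $S_i(a,b)$.

Fix $i$, and write $p=p_i$ and $S=S_i$. Place the elements of $\mathbb{Z}/p$ on a circle, and join $a$ and $b$ by a chord if both $S(a,b)$ and $S(b,a+p)$ are terms. The number of terms in this tube is at most $\binom p2$ plus the number of chords. It is therefore enough to show that the chords form a forest.

An orthogonal sequence contains no cycle of nonzero morphisms between distinct terms. Two crossing chords $\{a,a'\}$ and $\{b,b'\}$, with $a<b<a'<b'<a+p$, would give the cycle
\[
S(a,a')\to S(b,b')\to S(a',a+p)\to S(b',b+p)\to S(a+p,a'+p).
\]
Hence a cycle of chords must be a convex polygon, with vertices $a_1<\dots<a_m<a_1+p$ and $m\ge3$. Put $a_{k+m}=a_k+p$. Then the $S(a_k,a_{k+m-1})$ are terms, and the nonzero morphisms $S(a_k,a_{k+m-1})\to S(a_{k+1},a_{k+m})$ again form a cycle.
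\end{proof}

The following two sets together contain $r(Q)$ regular modules:
\[
\T'=\{S_i(a,b): 1\le i\le3,\ 0\le a<b<p_i\},\qquad \T''=\{S_i(a,p_i): 1\le i\le 3,\ 0<a<p_i\}.
\]

\begin{theorem}\label{thm:length}
The maximal length of a maximal green sequence of $Q$ is $\ell(Q)$. More precisely:
\begin{enumerate}
\item A crossed sequence has at most $\ell(Q)$ terms. If it has $\ell(Q)$ terms, it is a maximal green sequence.
\item For every crossed sequence with $\ell(Q)$ terms, there is a line bundle $L\in\V^-$ with $L(c)\in\V^+$ such that the non-regular terms are $L[1]$, $L(c)$ and the modules of the bundles in $\W(L)$. Moreover, $L[1]$ precedes $L(c)$.
\item If $\OO\in\V^-$ and $\OO(c)\in\V^+$, then the blocks
\begin{equation}\label{eq:blocks}
\W\cap\V^+,\quad\T',\quad\OO[1],\quad\OO(c),\quad\T'',\quad(\W\cap\V^-)[1],
\end{equation}
each suitably ordered, form a maximal green sequence with $\ell(Q)$ terms.
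\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $P$ be the last preprojective term, and let $F[1]$ be the first preinjective term. Then $F[1]$ precedes $P$, so $\Ext^1(P,F)=0$. Choose $L$ as in Lemma \ref{lem:line}.

Let $E\neq P,F$ be a bundle whose module is a term. We have $\Hom(P,E)=0$, by the choice of $P$ if $E\in\V^+$, and because $\V^+$ is closed under successors if $E\in\V^-$. In the same way, $\Hom(E,F)=0$. A nonzero morphism $L(c)\to E$ would be injective, so its composite with a nonzero morphism $P\to L(c)$ would be nonzero. A nonzero morphism $E\to L$ would have a nonzero composite with an injection $L\to F$. Therefore $E\in\W(L)$.

Thus there are at most $|\W|+2$ non-regular terms, and the bound follows from Lemmas \ref{lem:count} and \ref{lem:regular}. The second assertion holds because a refinement of a crossed sequence is crossed.

(2) In the case of equality, the modules of all bundles in $\W(L)$ are terms, and $P,F\notin\W(L)$. The nonzero morphisms $L\to F$ and $P\to L(c)$ show that $L\in\V^-$ and $L(c)\in\V^+$. Hence $\Hom(P,L)=0$, and $P\notin\W(L)$ means that $\Hom(L(c),P)\ne0$. As the component of the bundles has no oriented cycles, $P\cong L(c)$. Similarly $F\cong L$.

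(3) Order the first and the last block compatibly with the paths in the Auslander--Reiten quiver, and order $\T'$ and $\T''$ by $a+b$. By (X1), (X3), (X4) and the definition of $\W$, orthogonality reduces to the vanishing of
\[
\Hom(\OO(c),\T'),\qquad\Ext^1(\OO(c),\OO),\qquad\Ext^1(\T'',\OO).
\]
This follows from (X1) and \eqref{eq:hom}, since \eqref{eq:euler} gives $\eu{\OO(c)}{\OO(ax_i)}=0$ for $0\le a<p_i$, and $\eu{\OO(ax_i)}\OO=0$ for $0<a\le p_i$. The sequence is crossed and has $\ell(Q)$ terms, so (1) applies.

The hypothesis of (3) can be arranged by twisting the section by a multiple of $c$. Together with Lemma \ref{lem:crossed}(1), this proves the first statement of the theorem.
\end{proof}

\section{Linearity}\label{sec:linearity}

By Theorem \ref{thm:length}, linearity is a question about slopes on the window. We make this precise, and then treat types $\tE$ and $\tD$ in turn.

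\subsection{Total pairs and restriction}

\begin{definition}
A pair $(\kappa,\rho)$ of real linear forms on $K_0(\XX)$ is \textit{total on $\W$} if $\rho(E)>0$ for all $E\in\W$, and $\nu=\kappa/\rho$ satisfies $\nu(E)<\nu(E')$ whenever $E,E'\in\W$ are distinct and $\Hom(E,E')\ne0$.
\end{definition}

\begin{lemma}\label{lem:pair}
Assume that $p_1,p_2,p_3\ge2$ and that some central charge on $\md\Bbbk Q$ has exactly $\ell(Q)$ stable modules. Then there is a total pair $(\kappa,\rho)$ on $\W$ with $\rho(\OO)=\rho(\OO(c))\le0$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:crossed}(2) and Theorem \ref{thm:length}(2), and twist the section so that $L=\OO$. Then $\OO[1]$, $\OO(c)$ and the modules of all bundles in $\W$ are stable. Let $t_0=\theta(\delta)/\kappa(\delta)$ and $\rho=t_0\kappa-\theta$. Since $\delta=[\OO[1]]+[\OO(c)]$ and $\OO[1]$ precedes $\OO(c)$, we have
\[
\mu(\OO[1])\le t_0\le\mu(\OO(c)).
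\]
Hence $\rho(\OO(c))\le0$, and $\rho(\OO)=\rho(\OO(c))$ because $\rho(\delta)=0$.

We claim that for every $E\in\W$ there is $E'\in\W$ with $\Hom(E,E')\ne0$ and $\Ext^1(E',\OO)\ne0$. If $\eu E\OO<0$, take $E'=E$. If $\eu E\OO=0$ and $\eu\OO E<\rk E$, take the bundle of class $[E]+\delta$. In the remaining case, $(E,\OO)=\rk E$. A root $\alpha\ne\alpha_0$ has $(\alpha,\alpha_0)\le1$, so $E$ is a line bundle. By \eqref{eq:euler}, $E=\OO(ax_i)$ with $0<a<p_i$, and we take $E'=E(x_k)$ with $k\ne i$. This proves the claim.

The duality $E\mapsto E^\vee(c)$ on vector bundles exchanges $\OO$ and $\OO(c)$, and so preserves $\W$. Hence there is also $E''\in\W$ with $\Hom(E'',E)\ne0$ and $\Ext^1(\OO(c),E'')\ne0$.

If $E\in\V^+$, then $E'\in\V^+$, and \eqref{eq:schur} gives $\mu(E)\le\mu(E')<\mu(\OO[1])\le t_0$. If $E\in\V^-$, then $E''\in\V^-$, and $t_0\le\mu(\OO(c))<\mu(E''[1])\le\mu(E[1])$. In both cases $\rho(E)>0$, and $\nu(E)=1/(t_0-\mu(M))$, where $M$ is the module of $E$. So $\nu$ is negative on $\W\cap\V^-$ and positive on $\W\cap\V^+$, and on each of these sets it is an increasing function of $\mu$. By \eqref{eq:schur}, the pair is total.
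\end{proof}

The next lemma is our counterpart of the restriction of total stability in \cite[Section 5.2]{BSS}.

\begin{lemma}\label{lem:res}
Let $\XX'$ have weights $p_i'\le p_i$ and window $\W'$. There is a homomorphism $\iota\colon K_0(\XX')\to K_0(\XX)$ which preserves $[\OO]$ and $[\OO(c)]$, and such that $(\kappa\iota,\rho\iota)$ is total on $\W'$ whenever $(\kappa,\rho)$ is total on $\W$.
\end{lemma}

\begin{proof}
Let $\iota$ send each element of the basis in (X2) to the element with the same name. By \eqref{eq:class}, it sends the class of a line bundle to the class of the line bundle with the same normal form. These classes generate $K_0(\XX')$, so $\iota$ preserves the rank and, by \eqref{eq:euler}, the Euler form. By (X3) and \eqref{eq:window}, it induces an injection $\W'\to\W$, which preserves the dimensions of the morphism spaces by \eqref{eq:hom}.
\end{proof}

\begin{remark}
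The map $\iota$ is the numerical form of the full exact embedding $\coh\XX'\to\coh\XX$ of Geigle and Lenzing \cite{GL2}.
\end{remark}

In the other direction, we have the following criterion.

\begin{lemma}\label{lem:criterion}
Let $\mathcal S$ be a set of $\ell(Q)$ exceptional modules, containing a preinjective module $I$ and a preprojective module $P$. Suppose that, for some central charge, $\mu(I)\le\mu(P)$ and \eqref{eq:schur} holds for all distinct $M,N\in\mathcal S$. Then $\mathcal S$ is the set of terms of a linear maximal green sequence.
\end{lemma}

\begin{proof}
Distinct exceptional modules have non-proportional classes. By a small change of $\theta$, which preserves all strict inequalities between slopes in $\mathcal S$, we can therefore make these slopes distinct and obtain $\mu(I)<\mu(P)$. Ordered by slope, $\mathcal S$ is then a crossed sequence. Now use Theorem \ref{thm:length}(1) and Lemma \ref{lem:increasing}.
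\end{proof}

\subsection{Type $\tE$}

The obstruction rests on the following observation on two linear forms $f,g$ and a class $w$:
\begin{equation}\label{eq:sign}
\text{if } t<t' \text{ and } (f-tg)(w)>0>(f-t'g)(w),\text{ then } g(w)>0 .
\end{equation}

\begin{lemma}\label{lem:E6}
For the weights $(2,3,3)$, every total pair on $\W$ satisfies $\rho(\OO)+\rho(\OO(c))>0$.
\end{lemma}

\begin{proof}
Let $L_j=\OO(-j\omega)$, so that $L_0=\OO$ and $L_{j+6}=L_j(c)$. By \eqref{eq:euler}, we have $\eu{L_i}{L_j}=e(j-i)$, where $e(j)=1-j+\lfloor j/2\rfloor+2\lfloor j/3\rfloor$. We need the values
\[
\begin{array}{c|rrrrrrrrrr}
j&-7&-6&-5&-4&-3&-2&-1&0&1&2\\\hline
e(j)&-2&0&-1&-1&0&0&-1&1&0&0
\end{array}
\]
By (X3), there are indecomposable bundles $G_1,\dots,G_4$, $H$ and $H'$ with
\[
[G_j]=[L_j]+[L_{j+1}],\qquad[H]=[L_{-1}]+[L_0]+[L_1],\qquad[H']=[L_5]+[L_6]+[L_7].
\]
The table shows that these bundles, as well as $L_{-1}$, $L_1,\dots,L_5$ and $L_7$, satisfy $\eu E{L_0}\le0$ and $\eu{L_6}E\le0$. So they all lie in $\W$. The table also gives
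\[
\eu{L_j}{G_j}=\eu{G_j}{L_{j+1}}=\eu{L_{-1}}H=\eu{H'}{L_7}=1 .
\]
Write $t_j=\nu(L_j)$. Using in addition the inclusions $L_j\to L_{j+6}$, we obtain
\begin{equation}\label{eq:order}
t_1<t_2<t_3<t_4<t_5,\qquad t_{-1}<t_5,\qquad t_1<t_7,\qquad t_{-1}<\nu(H),\qquad\nu(H')<t_7 .
\end{equation}

Put $o=[\OO]$, $a=[\OO(x_1)]-o$, $b=[\OO(x_2+x_3)]-o$ and $b'=[\OO(2x_2+2x_3)]-o$. By \eqref{eq:class}, the classes of $L_1,\dots,L_5$ are
\[
o+a+b-\delta,\qquad o+b'-\delta,\qquad o+a,\qquad o+b,\qquad o+a+b'-\delta .
\]
Therefore the classes $w=o+b-b'+\delta$ and $w'=o+b'-b$ can each be written in two ways:
\begin{align*}
w&=[H]-2[L_{-1}]=[L_3]+[L_4]-[L_5],\\
w'&=[L_2]+[L_3]-[L_1]=[H']-2[L_7].
\end{align*}
For $E\in\W$, the number $(\kappa-t\rho)(E)$ has the sign of $\nu(E)-t$. By \eqref{eq:order}, $(\kappa-t\rho)(w)$ is positive at $t=t_{-1}$ and negative at $t=t_5$. Likewise, $(\kappa-t\rho)(w')$ is positive at $t=t_1$ and negative at $t=t_7$. By \eqref{eq:sign}, $\rho(w)>0$ and $\rho(w')>0$. Finally, $w+w'=[\OO]+[\OO(c)]$.
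\end{proof}

\begin{proposition}\label{prop:E}
Let $Q$ be of type $\tE_6$, $\tE_7$ or $\tE_8$. A central charge with finitely many stable modules has fewer than $\ell(Q)$ of them.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:crossed}(2) and Theorem \ref{thm:length}(1), it has at most $\ell(Q)$. In the case of equality, Lemma \ref{lem:pair} gives a total pair with $\rho(\OO)+\rho(\OO(c))\le0$. By Lemma \ref{lem:res}, this pair restricts to one with the same property for the weights $(2,3,3)$, which contradicts Lemma \ref{lem:E6}.
\end{proof}

\subsection{Type $\tD$}

Let the weights be $(2,2,p)$ with $p\ge2$. The line bundles are
\[
A_j=\OO(jx_3),\quad B_j=\OO(x_1+x_2-c+jx_3),\quad C_j=\OO(x_1+jx_3),\quad D_j=\OO(x_2+jx_3),
\]
for $j\in\mathbb{Z}$. By (X3), the other indecomposable bundles are the bundles $E_{i,j}$, for $i<j<i+p$, of class $[A_i]+[B_j]=[A_j]+[B_i]$. We give $E_{i,j}$ the \textit{position} $(i,j)$. The bundles $A_j,B_j$ get the position $(j,j)$, and $C_j,D_j$ get the position $(j,j+p)$. Then $\tau^{-1}$ adds $(1,1)$ to positions.

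The rank is a $\tau$-invariant additive function on $\mathbb{Z}\tD_{p+2}$, so the line bundles form the four outer $\tau$-orbits. Starting from these orbits, additivity of classes on the meshes shows that the arrows go from the bundles in position $(i,j)$ to those in positions $(i+1,j)$ and $(i,j+1)$.

Let $g(j)=\lfloor j/p\rfloor+\lceil j/p\rceil-1$. This function is weakly increasing, with $g(0)=-1$, $g(j)=0$ for $0<j<p$, and $g(j+p)=g(j)+2$. The \textit{type} of a bundle in position $(i,j)$ is $(g(i),g(j))$, and its \textit{level} is $g(i)+g(j)$. Along a path, the level increases strictly whenever the type changes.

By \eqref{eq:euler}, we have
\begin{gather*}
\eu\OO{A_j}=\eu\OO{C_j}=1+\lfloor j/p\rfloor,\qquad\eu\OO{B_j}=\lfloor j/p\rfloor,\\
\eu{A_j}\OO=1-\lceil j/p\rceil,\qquad\eu{B_j}\OO=\eu{C_j}\OO=-\lceil j/p\rceil,
\end{gather*}
and $D_j$ behaves like $C_j$. Hence $\W$ consists of the bundles
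\[
A_j\ \ (0<j<p),\qquad B_j\ \ (-p<j<2p),\qquad C_j,D_j\ \ (-p<j<p),\qquad E_{i,j}\ \ (i<p,\ j>0).
\]

\begin{proposition}\label{prop:D}
Every quiver of type $\tD_n$ has a linear maximal green sequence of length $\ell(Q)$.
\end{proposition}

\begin{proof}
We begin by encoding the orientation. After applying a power of $\tau$, we may assume that the section contains $E_{1,p}$. For $1\le k\le p-1$ it contains exactly one bundle $E_{i_k,i_k+k}$, where $i_{k+1}\in\{i_k,i_k-1\}$ and $i_{p-1}=1$. Put $m=i_1$. The sets $J_k=\{i_k,\dots,i_k+k-1\}$ form a chain
\[
\{m\}=J_1\subset J_2\subset\dots\subset J_{p-1}=\{1,\dots,p-1\}.
\]
For each $X\in\{A_m,B_m,C_0,D_0\}$, the section contains either $X$ or $\tau^{-1}X$. Put $\sigma(X)=1$ in the first case and $\sigma(X)=-1$ in the second, and define $h_m,u,z,v\in\{0,\pm1\}$ by
\[
h_m-u=\sigma(A_m),\qquad h_m+u=\sigma(B_m),\qquad z+v=\sigma(C_0),\qquad z-v=\sigma(D_0).
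\]
For $k\ge2$ and $j\in J_k\setminus J_{k-1}$, put $h_j=9^k$ if $j>m$, and $h_j=-9^k$ if $j<m$. Then $h_{j+1}-h_j>2$ for $1\le j\le p-2$. Finally, let $r_1=0$ and $r_{j+1}=r_j+(h_{j+1}-h_j)/j$.

For small $\ep>0$, we define two linear forms by their values on a basis of $K_0(\XX)$:
\[
\begin{array}{c|ccccc}
&\delta&\OO&C_0&D_0&A_j\ (0<j<p)\\\hline
\kappa&2&-1+\ep(z-u)&\ep(z+v)&\ep(z-v)&\ep(h_j-u)\\
\rho&0&0&1&1&1+\ep^2r_j
\end{array}
\]
The other values follow from $[B_j]=[A_j]+[C_0]+[D_0]-2[\OO]-\delta$, from $[C_j]=[C_0]+[A_j]-[\OO]$, and from the same formula for $D_j$. One finds that $\rho>0$ on $\W$, and that $\nu=\kappa/\rho$ is given, up to $O(\ep^2)$, by the following table. Here $0<j<p$, and $0<i<j$ wherever $i$ occurs.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
\text{type}&\text{bundles in }\W&\nu\\\hline
(0,0)&A_j;\ \ B_j;\ \ E_{i,j}&\ep(h_j-u);\ \ \frac\ep3(h_j+u);\ \ \frac\ep4(h_i+h_j)\\
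(-1,1)&C_0,D_0&\ep(z\pm v)\\
(0,1)&E_{j,p}&\frac13+\frac\ep3(h_j+z)\\
(-1,0)&E_{0,j}&-\frac13+\frac\ep3(h_j+z)\\
(0,2)&C_j,D_j;\ \ E_{j,i+p}&\frac12+\frac\ep2(h_j\pm v);\ \ \frac12+\frac\ep4(h_i+h_j)\\
(-2,0)&C_{j-p},D_{j-p};\ \ E_{j-p,i}&-\frac12+\frac\ep2(h_j\pm v);\ \ -\frac12+\frac\ep4(h_i+h_j)\\
\pm(1,1)&B_p,B_0&\pm\frac12+\frac\ep2(z+u)\\
\pm(2,2)&B_{j\pm p}&\pm\frac23+\frac\ep3(h_j+u)
\end{array}
\]

We first show that the pair is total on $\W$. Suppose that there is a path between two distinct bundles of $\W$. At $\ep=0$, the value of $\nu$ is a strictly increasing function of the level, which settles the case where the types differ. If the types agree, then the whole path has this type. There is no such path for the types $(-1,1)$ and $\pm(1,1)$. For the other types except $(0,0)$, the inequality follows from $h_{j+1}-h_j>2\ge2|v|$. For the type $(0,0)$, it remains to check the arrows involving a line bundle, that is,
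\[
\max\Bigl(h_j-u,\frac{h_j+u}3\Bigr)<\frac{h_j+h_{j+1}}4<\min\Bigl(h_{j+1}-u,\frac{h_{j+1}+u}3\Bigr)\qquad(1\le j\le p-2).
\]
If $j\ge m$, then $h=h_{j+1}\ge81$ and $|h_j|\le h/9$. The left side is at most $10h/81$, the middle term lies in $[2h/9,5h/18]$, and the right side is at least $80h/243$. So both inequalities hold. The case $j<m$ is symmetric.

Next we show that $\kappa$ is positive on $\V^+$ and negative on $\V^-$. At $\ep=0$, the value $\kappa(X)$ is $\frac12\rk X$ times the level of $X$, and the correction of order $\ep$ takes only finitely many values. So $\kappa(X)$ has the sign of the level whenever the level is nonzero. The bundles of level zero have type $(0,0)$ or $(-1,1)$, and they lie in $\W$. It follows that the sign of $\kappa$ is weakly increasing along every path. Thus it suffices to check that $\kappa(\tau X)<0<\kappa(X)$ for every $X$ in the section.

Let $X=E_{i_k,i_k+k}$. If $i_k+k=p$, its level is positive. Otherwise $\kappa(X)=\ep(h_{i_k}+h_{i_k+k})$, which is positive because $i_k\in J_k$, whereas $i_k+k\notin J_k$ and $i_k+k>m$. Symmetrically, $\kappa(\tau X)<0$. For $X\in\{A_m,B_m,C_0,D_0\}$ we have $\kappa(X)=\ep\sigma(X)$. Moreover, there is a bundle $E$ of rank two in the section with arrows $\tau X\to\tau E\to X\to E\to\tau^{-1}X$, so that $\kappa(\tau X)<0<\kappa(\tau^{-1}X)$. This settles the four outer orbits. In particular, $\OO\in\V^-$ and $\OO(c)\in\V^+$, so \eqref{eq:blocks} is a maximal green sequence.

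We now turn to its regular terms. For $i=1,2,3$, the pair $(\kappa,\rho)$ takes the value $(1,1)+O(\ep)$ on $S_i(0,1)$. For $1\le j\le p-2$, both forms are positive on $S_3(j,j+1)$, with $\nu=j/\ep$. The value $\nu(S_3(a,b))$ is a weighted mean of the increasing numbers $\nu(S_3(j,j+1))$ for $a\le j<b$, so it increases strictly with $a$ and with $b$. Hence $\kappa$ and $\rho$ are positive on $\T'$, and there $\nu\ge1+O(\ep)$ increases along nonzero morphisms. On $\T''$ we have $(\kappa,\rho)=(1,-1)+O(\ep)$, and
\[
\nu(S_3(a,p))=-1+\ep(h_a-z)+O(\ep^2).
\]
So $\nu$ increases along nonzero morphisms in $\T''$ as well.

We have shown that $\kappa$ is positive on all terms of \eqref{eq:blocks}. By Proposition \ref{prop:HN}, it is positive on all nonzero modules, so $Z=\kappa-\sqrt{-1}\,\rho$ is a central charge. Its slope is negative on the first two blocks, zero on $\OO[1]$ and $\OO(c)$, and positive on the last two blocks. On the first two blocks, and also on the last two, $\mu=-1/\nu$ is an increasing function of $\nu$. Since $|\nu|\le\frac23+O(\ep)$ on $\W$, it follows that \eqref{eq:schur} holds for all distinct terms. Lemma \ref{lem:criterion}, with $I=\OO[1]$ and $P=\OO(c)$, completes the proof.
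\end{proof}

\begin{theorem}\label{main}
For a Euclidean quiver $Q$, the following conditions are equivalent.
\begin{enumerate}
\item Some maximal green sequence of maximal length is linear.
\item Some central charge has exactly $\ell(Q)$ stable modules.
\item $Q$ is of type $\tA$ or $\tD$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) follows from Theorem \ref{thm:length}, and (2)$\Rightarrow$(1) follows from Lemmas \ref{lem:crossed}(2), \ref{lem:regular} and \ref{lem:criterion}. Proposition \ref{prop:E} gives (2)$\Rightarrow$(3). Finally, (3)$\Rightarrow$(2) follows from Proposition \ref{prop:D} in type $\tD$. In type $\tA$ it is the theorem of Apruzzese and Igusa \cite{AI} that the modules of some longest maximal green sequence are the stable modules of a central charge.
\end{proof}

\begin{remark}
In types $\tE_6$, $\tE_7$ and $\tE_8$, a linear maximal green sequence has at most $77$, $158$ and $389$ terms, respectively. We do not determine the exact maxima, nor whether they depend on the orientation.
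\end{remark}

\section{Applications}\label{sec:applications}

We now combine the observation \eqref{eq:sign} with restriction in finite representation type, first for a Dynkin quiver and then for an algebra with relations. The simple module at a vertex $j$ is denoted by $S_j$.

\subsection{Total central charges in type $\mathbb{E}_8$}

Let $Q^+$ be the quiver of type $\mathbb{E}_8$ with arrows
\[
1\to2\to3\to4\to5\to6\to7\qquad\text{and}\qquad5\to8 .
\]

\begin{proposition}\label{prop:E8}
Every total central charge on $\md\Bbbk Q^+$ satisfies
\[
\kappa(S_4)+\kappa(S_5)>\kappa(S_1)+\kappa(S_2).
\]
\end{proposition}

\begin{proof}
Let $P$, $G$ and $Y$ be the indecomposable modules whose dimension vectors are the roots
\[
(1,1,1,1,1,1,1,1),\qquad(1,1,1,2,3,2,1,2),\qquad(0,0,1,2,2,1,1,1).
\]
The Euler form of $Q^+$ gives $\eu PG=\eu GY=\eu Y{S_3}=1$. So $\mu(P)<\mu(Y)<\mu(S_3)$ by \eqref{eq:schur}. The stability of the indecomposable modules of length two gives $\mu(S_5)<\mu(S_4)<\dots<\mu(S_1)$. Consider the class
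\[
w=[Y]-[P]=[S_4]+[S_5]-[S_1]-[S_2].
\]
The first expression shows that $(\theta-t\kappa)(w)>0$ at $t=\mu(P)$. The second shows that $(\theta-t\kappa)(w)<0$ at $t=\mu(S_3)$. By \eqref{eq:sign}, $\kappa(w)>0$.
\end{proof}

In particular, $\kappa$ cannot be the total dimension. A failure of this kind was first found by Marczinzik \cite{Marczinzik}, in type $\mathbb{E}_7$. What matters below is that the inequality is reversed when the path $1\to\dots\to5$ is read backwards.

\subsection{Representation-directed algebras}

An algebra is \textit{representation-directed} if all its indecomposable modules can be arranged in a finite orthogonal sequence. Such a sequence is a maximal green sequence of maximal length. If some sequence of this length is linear, then the algebra has a total central charge.

Add to $Q^+$ three vertices and the arrows $7'\to6'\to1$ and $8'\to1$. Let $\Lambda$ be the quotient of the resulting path algebra by the four paths from $\{6',8'\}$ to $\{6,8\}$. This is an instance of the gluing construction of Vaso \cite{Vaso}; we verify directly the properties that we need.

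\begin{theorem}\label{thm:directed}
The algebra $\Lambda$ is representation-directed, with $225$ indecomposable modules, and it has no total central charge. In particular, none of its longest maximal green sequences is linear.
\end{theorem}

\begin{proof}
Let $Q^0$ be the subquiver $1\to\dots\to5$, and let $Q^-$ be the full subquiver on $1,\dots,5,6',7',8'$. Then $Q^-$ is isomorphic to the opposite of $Q^+$, by a map which sends $j$ to $6-j$ for $1\le j\le5$.

We first show that every indecomposable module $M$ is supported on $Q^+$ or on $Q^-$. Decomposing the restriction of $M$ to $Q^0$ into interval modules, we write it as $(N\otimes V)\oplus U'\oplus U''$. Here $N$ is the interval module supported on all of $Q^0$, $V$ is a vector space, $U'_5=0$ and $U''_1=0$. Let $V'\subseteq V$ be the projection of the sum of the images of $M_{6'}$ and $M_{8'}$ in $M_1=V\oplus U'_1$, and choose a complement $V''$. By the relations, the arrows starting at $5$ vanish on $(N\otimes V')_5$. Hence $M$ is the direct sum of two submodules. One consists of $(N\otimes V')\oplus U'$ and the spaces at $6',7',8'$, and the other of $(N\otimes V'')\oplus U''$ and the spaces at $6,7,8$. Thus there are $120+120-15=225$ indecomposable modules.

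Let $X$ be an indecomposable representation of $Q^+$, and suppose that its socle contains a nonzero vector $y\in X_j$ with $j\le5$. Let $a$ be minimal such that $y$ has a preimage in $X_a$. This preimage generates an interval submodule supported on $[a,j]$. Choose a linear form on $X_j$ which is $1$ on $y$ and, if $a>1$, vanishes on the image of $X_{a-1}$. It defines a retraction onto this submodule, so $X$ is supported on $Q^0$.

Let $\mathcal A$ be the set of indecomposable representations of $Q^+$ not supported on $Q^0$. By the last paragraph, their socles are supported on $\{6,7,8\}$, so they receive no nonzero morphism from a representation of $Q^-$. Dually, the set $\mathcal B$ of indecomposable representations of $Q^-$ not supported on $Q^0$ admits no nonzero morphism to a representation of $Q^+$. Since Dynkin quivers are representation-directed, we obtain an orthogonal sequence by listing $\mathcal A$, then the indecomposable representations of $Q^0$, and then $\mathcal B$, each in a suitable order.

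Finally, suppose that $\Lambda$ has a total central charge. It restricts to total central charges on the full subcategories $\md\Bbbk Q^+$ and $\md\Bbbk Q^-$. For the first one, Proposition \ref{prop:E8} gives $\kappa(S_4)+\kappa(S_5)>\kappa(S_1)+\kappa(S_2)$. Taking dual vector spaces and replacing $\theta$ by $-\theta$ turns the second one into a total central charge on $\md\Bbbk Q^+$. The same proposition then gives $\kappa(S_2)+\kappa(S_1)>\kappa(S_5)+\kappa(S_4)$, a contradiction.
\end{proof}

\end{document}
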